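\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\wK}{\widetilde K}
\newcommand{\e}{\varepsilon}
\newcommand{\ad}{\mathrm{ad}}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
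\numberwithin{equation}{section}

\title{\textsc{Injectivity of nets of $\rC^*$-algebras\\ and the shape of the poset}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the posets, finite or infinite, over which every net of $\rC^*$-algebras has faithful representations. They are those whose upward closed subsets with a lower bound have simply connected components. We also determine the posets over which the \v Cech cocycle of Ruzzi and Vasselli decides injectivity. Over each finite poset where it does not, injectivity is undecidable, even for nets of finite-dimensional algebras. As an application, $\bR^d$ and $S^1$ are the only connected manifolds over whose balls all nets are injective. Over a globally hyperbolic spacetime of dimension at least three, either the diamonds are upward directed or there is a causal, continuously covariant net having no representation at all.
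\end{abstract}

\tableofcontents

\section{Introduction}

In algebraic quantum field theory one assigns a $\rC^*$-algebra to each member of a poset of regions, and an embedding to each inclusion of regions. If the poset is upward directed, such a net is faithfully represented through its inductive limit. The posets used on the circle and on many curved spacetimes are not directed, and there the existence of representations is a problem.

Ruzzi and Vasselli \cite{RV1} associated an enveloping net bundle with any net. They called the net \emph{nondegenerate} if this bundle is nonzero, and \emph{injective} if the net embeds faithfully in it. Their main theorem identifies these properties with the existence of nonvanishing and of faithful representations, respectively. They also observed that injectivity forces a generalized \v Cech cocycle to be defined on simply connected subsets, and they conjectured a converse. In \cite{RV2} they proved that all nets over the intervals of $S^1$ are injective, and expressed the hope that their tools would serve for other spacetimes.

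This leaves two questions. \emph{First}, over which posets, and in particular over which spacetimes, is injectivity automatic? \emph{Secondly}, when it is not automatic, can it be read off from the net? We answer both, by dividing all connected posets $K$ into three classes.

The first class consists of the \emph{locally acyclic} posets, whose upward closed subsets with a lower bound have vanishing first homology modulo $2$. Over these every net is injective, and over any other poset some net is degenerate (Theorem \ref{A}). The theorem on $S^1$ follows in a few lines. The second class consists of the remaining posets whose universal cover $\wK$ has no \emph{holes}, which are finite configurations of two simple kinds. Here a net is injective exactly when its lift to $\wK$ has a globally defined \v Cech cocycle. Over every poset of the third class, where $\wK$ has a hole, this criterion fails (Theorem \ref{B}). If such a poset is finite, no effective criterion can replace it, since injectivity is undecidable (Theorem \ref{C}).

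We then classify the posets of geometric origin. The balls of a manifold of dimension at least two, and the diamonds of a globally hyperbolic spacetime of dimension at least three, are either upward directed or of the third class. In the latter case causality and continuous covariance do not guarantee even one representation (Theorem \ref{D}). So the result of \cite{RV2} has no analogue in higher dimension beyond the directed case.

The work closest to Theorem \ref{A} is that of Chen \cite{Che}. He showed that a \emph{finite} poset has all its upward closed subsets componentwise simply connected if, and only if, every diagram of that shape has a cocone in every category with amalgamation and joint embedding. Combined with a theorem of Blackadar \cite{Bla}, this gives Proposition \ref{global} for finite posets, and our inductive step is modelled on his. His condition does not pass to finite subsets, so infinite posets require a further argument. The local criterion, which accounts for representations with holonomy, is not in \cite{Che}. Theorem \ref{B} is a noncommutative counterpart of Vorob'ev's theorem on consistent families of measures \cite{Vor}, and uses the same chordal graphs. The triangles of algebras behind Theorem \ref{C} were studied by Bildea \cite{Bil}, after the triangles of groups of Gersten and Stallings \cite{Sta}. Undecidability results for diagrams of \emph{varying} shape follow from the work of Slofstra \cite{Slo} and Fritz \cite{Fri}. We borrow from \cite{Slo} the idea of encoding a word problem by equations with signs, but here the poset is fixed and may have only seven elements.

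\section{Preliminaries}

We fix the terminology and collect three elementary lemmas. All $\rC^*$-algebras are unital and nonzero, and all morphisms are unital. The letter $K$ always denotes a connected poset, while $P$ need not be connected.

\subsection{Posets}

Put $\up a:=\{o: o\geq a\}$ and $\dn a:=\{o:o\leq a\}$. An \emph{up-set} is a subset containing $\up a$ whenever it contains $a$. A subset is \emph{bounded} if it has an upper bound.

Topological terms applied to a poset refer to its order complex, whose simplices are the finite chains. This gives the fundamental group used in \cite{RV1}, see \cite{RRV}. \emph{Homology always has coefficients in $\bZ_2$.} If $W,U$ are up-sets, any chain in $W\cup U$ lies in $W$ or in $U$, so there is a Mayer--Vietoris sequence for $W\cup U$. The set $\up a$ is contractible.

By duality with cohomology, $H_1(U)\neq0$ if, and only if, there are signs $\e(o,a)=\pm1$, for $a\leq o$ in $U$, and a loop $b_1\leq c_1\geq b_2\leq\dots\leq c_n\geq b_{n+1}=b_1$ in $U$, such that
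\begin{equation}\label{signs}
\e(o,a)\,\e(a,b)=\e(o,b)\quad(b\leq a\leq o),\qquad
\prod_{i=1}^n\e(c_i,b_i)\,\e(c_i,b_{i+1})=-1 .
\end{equation}

We write $q:\wK\to K$ for the universal cover. Here $\wK$ is a simply connected poset, and $q$ maps $\up x$ and $\dn x$ isomorphically onto $\up q(x)$ and $\dn q(x)$. The group $\Pi:=\pi_1(K)$ acts on $\wK$, freely and transitively on each fibre. For $a\leq o$, lifting the inclusion gives a bijection $q^{-1}(a)\to q^{-1}(o)$.

\subsection{Nets and representations}

A \emph{net} $\cA$ over $P$ consists of $\rC^*$-algebras $\cA_o$ and faithful morphisms $\jmath_{oa}:\cA_a\to\cA_o$, $a\leq o$, with $\jmath_{oa}\jmath_{ab}=\jmath_{ob}$. It is a \emph{net bundle} if all $\jmath_{oa}$ are onto. An order preserving map $t$ into $P$ gives the pullback net $(t^*\cA)_x:=\cA_{t(x)}$.

A \emph{representation} $(\pi,V)$ consists of representations $\pi_o$ of $\cA_o$ on Hilbert spaces $\cH_o\neq0$ and unitaries $V_{oa}:\cH_a\to\cH_o$, with
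\[
\ad V_{oa}\circ\pi_a=\pi_o\circ\jmath_{oa},\qquad V_{oa}V_{ab}=V_{ob}.
\]
It is \emph{faithful} if all $\pi_o$ are. A \emph{Hilbert space representation} is one with all $V_{oa}=1$. We also use this name for any family of morphisms $\psi_o:\cA_o\to\cD$ into a single $\rC^*$-algebra with $\psi_o\jmath_{oa}=\psi_a$.

We use two results of \cite[\S4.2]{RV1}. A net over $K$ is injective (nondegenerate) if, and only if, it has a faithful (some) representation. Over a simply connected poset, such as $\up a$, every representation is equivalent to a Hilbert space representation. Requiring the $\pi_o$ to be unital is harmless, as one can compress by the projections $\pi_o(1)$.

\begin{lemma}\label{lift}
A net $\cA$ over $K$ is injective (nondegenerate) if, and only if, $q^*\cA$ has a faithful (some) Hilbert space representation.
\end{lemma}
\begin{proof}
A representation of $\cA$ pulls back to the simply connected poset $\wK$. Conversely, let $\psi$ be a Hilbert space representation of $q^*\cA$ on $\cH$. Put $\pi_o:=\bigoplus_{x\in q^{-1}(o)}\psi_x$, and let $V_{oa}$ permute the copies of $\cH$ according to the bijection $q^{-1}(a)\to q^{-1}(o)$. This is a representation of $\cA$. Both constructions preserve faithfulness.
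\end{proof}

\subsection{Amalgams}

Blackadar \cite{Bla} proved that, given faithful morphisms $\cC\to\cA$ and $\cC\to\cB$, the algebras $\cA$ and $\cB$ embed in the full amalgamated free product $\cA*_\cC\cB$. We combine this with a compactness argument (cf.\ the inductive limits of \cite{RV2}).

\begin{lemma}\label{compact}
If the restriction of a net to each finite subset of $P$ has a faithful Hilbert space representation, so does the net.
\end{lemma}
\begin{proof}
Choose such representations $\psi^F$, with values in $\cD_F$, where $F$ runs over the directed set of finite subsets. Let $\cD$ be the quotient of $\prod_F\cD_F$ by the families whose norm tends to zero. Define $\psi_o(A)$ as the class of $(\psi^F_o(A))_F$, the entries with $o\notin F$ being $0$. The $\psi_o$ are isometric morphisms compatible with the inclusion maps.
\end{proof}

\begin{lemma}\label{forest}
Attach a $\rC^*$-algebra to each vertex and each edge of a forest, together with faithful morphisms from the algebra of each edge to those of its two ends. Then the vertex algebras embed in one $\rC^*$-algebra in such a way that the two resulting embeddings of each edge algebra agree.
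\end{lemma}
\begin{proof}
For a finite forest, add one leaf or isolated vertex at a time and use Blackadar's theorem, amalgamating over $\bC$ for an isolated vertex. In general apply Lemma \ref{compact} to the poset of edges and vertices.
\end{proof}

\section{Posets over which every net is injective}

We first treat Hilbert space representations, under a global homological condition. We then show that on the universal cover this condition follows from a local one, and that the local condition is necessary.

\subsection{The criterion}

\begin{proposition}\label{global}
If $H_1(U)=0$ for every up-set $U$ of $P$, then every net over $P$ has a faithful Hilbert space representation.
\end{proposition}
\begin{proof}
Let $\cA$ be a net and $F\subseteq P$ a finite set. Put $t(o):=F\cap\dn o$, and let $\cB_o$ be the unital $\rC^*$-subalgebra of $\cA_o$ generated by the $\jmath_{oa}(\cA_a)$, $a\in t(o)$. The net $\cB$ agrees with $\cA$ on $F$. By Lemma \ref{compact} it suffices to represent $\cB$ faithfully.

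List the subsets $S_1,\dots,S_m$ of $F$ by nonincreasing cardinality, and define up-sets
\[
U_k:=\{o: S_k\subseteq t(o)\},\qquad W_k:=U_1\cup\dots\cup U_k .
\]
Then $W_0=\emptyset$ and $W_m=P$. We show by induction that $\cB$ has a faithful Hilbert space representation over $W_k$. Write $W:=W_{k-1}$, $U:=U_k$, $S:=S_k$, and let $\psi$ be such a representation over $W$, with values in $\cD$.

For $o\in U$, let $\cC_o\subseteq\cB_o$ be the unital $\rC^*$-algebra generated by the $\jmath_{oa}(\cA_a)$, $a\in S$. If $o\in U\setminus W$, the ordering of the subsets forces $t(o)=S$, so that $\cC_o=\cB_o$. For $o\leq o'$ in $U$, the map $\jmath_{o'o}$ is an isomorphism of $\cC_o$ onto $\cC_{o'}$ sending each generator $\jmath_{oa}(A)$ to $\jmath_{o'a}(A)$. Transport around a loop in $U$ therefore fixes the generators. Hence for each component $Y$ of $U$ there are an algebra $\cC_Y$ and isomorphisms
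\[
\theta_o:\cC_o\to\cC_Y\quad(o\in Y),\qquad \theta_{o'}\circ\jmath_{o'o}=\theta_o .
\]

Consider the graph whose vertices are the components $X$ of $W$ and the components $Y$ of $U$, with one edge from $X$ to $Y$ for each component $E$ of $X\cap Y$. Its boundary operator is the last map in the exact sequence
\[
0=H_1(W\cup U)\longrightarrow H_0(W\cap U)\longrightarrow H_0(W)\oplus H_0(U).
\]
This map is injective, so the graph is a forest.

Attach a copy of $\cD$ to each $X$, and $\cC_Y$ to each $Y$. To an edge $E\subseteq X\cap Y$ attach $\cC_Y$, with the identity map and with $\psi_o\theta_o^{-1}:\cC_Y\to\cD$, $o\in E$. The latter map does not depend on $o$, because $E$ is connected. Lemma \ref{forest} gives embeddings $\lambda_X$ of $\cD$ and $\lambda_Y$ of $\cC_Y$ into one algebra, such that
\begin{equation}\label{glue}
\lambda_X\psi_o=\lambda_Y\theta_o\quad\text{on }\cC_o,\qquad o\in X\cap Y .
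\end{equation}
Define faithful morphisms on the fibres of $\cB$ by $\psi'_o:=\lambda_X\psi_o$ for $o\in X$, and $\psi'_o:=\lambda_Y\theta_o$ for $o\in Y\setminus W$. Let $a\leq o$ in $W_k$. If $a\in X$, then $o\in X$ and $\psi'_o\jmath_{oa}=\psi'_a$. If $a\in Y\setminus W$, then $o\in Y$ and $\cB_a=\cC_a$, and (\ref{glue}) gives $\psi'_o\jmath_{oa}=\lambda_Y\theta_o\jmath_{oa}=\psi'_a$. This completes the induction.
\end{proof}

\begin{definition}
A poset is \textbf{locally acyclic} if $H_1(U)=0$ for every up-set $U$ contained in some $\up a$.
\end{definition}

\begin{lemma}\label{local}
If $P$ is locally acyclic, then $H_1(W)\to H_1(P)$ is injective for every up-set $W$.
\end{lemma}
\begin{proof}
For any $a$ we have $H_1(W\cap\up a)=0$. By Mayer--Vietoris, $H_1(W)\to H_1(W\cup\up a)$ is injective. Iterating, $H_1(W)$ injects into $H_1(W\cup\up a_1\cup\dots\cup\up a_n)$ for all $a_1,\dots,a_n$. Every $2$-chain of $P$ lies in a set of this form.
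\end{proof}

We come to the first main result.

\begin{theorem}\label{A}
For a connected poset $K$ the following are equivalent.
\begin{itemize}
\item[(i)] Every net of $\rC^*$-algebras over $K$ is injective.
\item[(ii)] Every net of $\rC^*$-algebras over $K$ is nondegenerate.
\item[(iii)] $K$ is locally acyclic.
\item[(iv)] Every connected up-set contained in some $\up a$ is simply connected.
\end{itemize}
Moreover, every net over $K$ has a faithful Hilbert space representation if, and only if, these conditions hold and $K$ is simply connected.
\end{theorem}
\begin{proof}
$(iii)\Rightarrow(i)$ Since $\up x\cong\up q(x)$, the poset $\wK$ is locally acyclic. As $H_1(\wK)=0$, Lemma \ref{local} shows that Proposition \ref{global} applies to $\wK$. Now use Lemma \ref{lift}.

$(i)\Rightarrow(ii)$ is clear.

$(ii)\Rightarrow(iii)$ Suppose that $U\subseteq\up a$ is an up-set with $H_1(U)\neq0$, and choose $\e$ and a loop as in (\ref{signs}). For $o\notin U$ put $\cA_o:=\bC$. For $o\in U$ put $\cA_o:=\bC^2$, generated by $s_o:=(1,-1)$, and set $\jmath_{ob}(s_b):=\e(o,b)s_o$ for $b\leq o$ in $U$. A representation of this net would give a Hilbert space representation $\psi$ over $\up a$. Following the loop we find $\psi_{b_1}(s_{b_1})=-\psi_{b_1}(s_{b_1})$, which is impossible for a unitary.

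$(i)\Rightarrow(iv)$ Let $U$ be a connected up-set, with universal cover $r:\widetilde U\to U$. Put $\cA_o:=\ell^\infty(r^{-1}(o))$ on $U$ and $\cA_o:=\bC$ elsewhere, the inclusion maps over $U$ being given by lifting. In a Hilbert space representation over $U$, all the minimal projections $\delta_x$, $x\in\widetilde U$, have the same image, because $\widetilde U$ is connected. If the representation is faithful, each fibre of $r$ is therefore a single point. When $U\subseteq\up a$, such a representation exists by $(i)$.

$(iv)\Rightarrow(iii)$ is clear, since the components of an up-set are up-sets.

For the last assertion, sufficiency follows from $(i)$. Necessity of simple connectedness follows from the argument for $(i)\Rightarrow(iv)$ with $U=K$.
\end{proof}

\subsection{Examples}

For finite posets only one up-set has to be tested for each element.

\begin{corollary}
Every net over a finite connected poset $K$ is injective if, and only if, $H_1(\up a\setminus\{a\})=0$ for all $a\in K$.
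\end{corollary}
\begin{proof}
Necessity is part of Theorem \ref{A}. For sufficiency we prove, by downward induction on $a$, that every up-set in $\up a$ has $H_1=0$. By the inductive hypothesis $P:=\up a\setminus\{a\}$ is locally acyclic. By Lemma \ref{local} all its up-sets have $H_1=0$. The only other up-set in $\up a$ is $\up a$ itself.
\end{proof}

\begin{example}\label{circle}
We recover the theorem of \cite{RV2}. Let $K$ be the set of open intervals of $S^1$ with proper closure. An interval containing $a$ is given by the lengths by which it extends $a$ on the two sides. So $\up a\cong\{(l,r)\in[0,\infty)^2: l+r<c\}$ for some $c$, with the product order. It is enough to consider an up-set $\up b_1\cup\dots\cup\up b_n$ with the $b_k=(l_k,r_k)$ pairwise incomparable. Arrange that $l_k$ increases, so that $r_k$ decreases. Then
\[
\up b_k\cap(\up b_1\cup\dots\cup\up b_{k-1})=\up b_k\cap\up b_{k-1}
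\]
is empty or has the least element $(l_k,r_{k-1})$. By Mayer--Vietoris and induction, $H_1$ of the union vanishes. Hence every net over $S^1$ is injective.
\end{example}

\section{The \v Cech cocycle}

We now determine when the \v Cech cocycle decides injectivity, and show that in all other finite cases the problem is undecidable.

If $x$ is an upper bound of a nonempty set $F$, let $\cA^F_x$ be the $\rC^*$-algebra generated by the $\jmath_{xa}(\cA_a)$, $a\in F$. Following \cite[\S5]{RV1}, the \v Cech cocycle of $\cA$ is \emph{globally defined} if, for every $F$ and all upper bounds $x,y$ of $F$, there is an isomorphism
\[
\zeta^F_{yx}:\cA^F_x\to\cA^F_y,\qquad \zeta^F_{yx}\circ\jmath_{xa}=\jmath_{ya}\quad(a\in F).
\]
A faithful Hilbert space representation provides these isomorphisms.

We say that a net $\cA$ over $K$ satisfies the \emph{\v Cech condition} if the cocycle of $q^*\cA$ is globally defined. By Lemma \ref{lift}, injective nets satisfy this condition. It implies that the cocycle of $\cA$ is defined on every connected and simply connected subset of $K$, as such a subset lifts to $\wK$.

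It is conjectured in \cite[\S5.1]{RV1} that this last property makes a nondegenerate net injective, and that a globally defined cocycle provides it with a faithful Hilbert space representation. Some restriction on $K$ is needed, as one can already see from the Gersten--Stallings triangle discussed there, whose universal algebra is $\bC$. We shall find the exact restriction.

\subsection{Holes}

\begin{definition}
A \textbf{hole} in a poset is a family of distinct elements $a_1,\dots,a_n$ of one of two kinds:
\begin{itemize}
\item a \textbf{simplex}: $n\geq3$, and the family is unbounded but all its proper subsets are bounded;
\item a \textbf{cycle}: $n\geq4$, and $\{a_i,a_j\}$ is bounded exactly when $i-j\equiv0,\pm1 \bmod n$.
\end{itemize}
\end{definition}

In the absence of simplices, a finite set whose pairs are bounded is itself bounded, since a minimal unbounded subset would be a simplex.

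\begin{proposition}\label{chordal}
If $P$ has no holes, every net over $P$ with a globally defined cocycle has a faithful Hilbert space representation.
\end{proposition}
\begin{proof}
Let $F\subseteq P$ be finite, and join two elements of $F$ by an edge if they form a bounded pair. All cliques of this graph are bounded. For a nonempty clique $S$, the cocycle identifies the algebras $\cA^S_x$ with a single algebra $\cA^S$, generated by copies of the $\cA_a$, $a\in S$. Put $\cA^\emptyset:=\bC$. For cliques $S\subseteq S'$ we have $\cA^S\subseteq\cA^{S'}$, as is seen in an upper bound of $S'$.

The graph has no induced cycle of length $\geq4$. By Dirac's theorem \cite{Dir} its vertices can be ordered as $a_1,\dots,a_m$ so that the neighbours of $a_k$ preceding it form a clique $N_k$. We construct algebras $\bC=\cD_0\subseteq\cD_1\subseteq\cdots$ and morphisms $\psi_{a_k}:\cA_{a_k}\to\cD_k$ with the following property: for each clique $S\subseteq\{a_1,\dots,a_k\}$, the $\psi_a$ with $a\in S$ extend to an embedding of $\cA^S$ in $\cD_k$. Given $\cD_{k-1}$, take
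\[
\cD_k:=\cD_{k-1}*_{\cA^{N_k}}\cA^{N_k\cup\{a_k\}} .
\]
The property persists by Blackadar's theorem, because every new clique lies in $N_k\cup\{a_k\}$.

If $a\leq b$ in $F$, then $\{a,b\}$ is a clique and $\cA^{\{a,b\}}=\cA_b$, whence $\psi_b\jmath_{ba}=\psi_a$. Now apply Lemma \ref{compact}.
\end{proof}

For the converse, fix a hole $a_1,\dots,a_n$ in $P$. Let $\Delta$ be the poset of those $S\subseteq[n]:=\{1,\dots,n\}$ for which $\{a_i:i\in S\}$ is bounded, including $\emptyset$. It depends only on $n$ and on the kind of the hole. There is an order preserving map
\[
t:P\to\Delta,\qquad t(x):=\{i:a_i\leq x\}.
\]
By a \emph{model} of the hole we mean a net $\cB$ over $\Delta$ with finite-dimensional fibres, such that $\cB_\emptyset=\bC$ and each $\cB_S$ is generated by the images of the $\cB_i:=\cB_{\{i\}}$, $i\in S$.

\begin{lemma}\label{transfer}
Let $\cB$ be a model of a hole in $P$.
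\begin{itemize}
\item[(i)] The net $t^*\cB$ has a globally defined cocycle. It has a (faithful) Hilbert space representation if, and only if, $\cB$ has one.
\item[(ii)] If $P=\wK$, there is a net $\widehat\cB$ over $K$ which satisfies the \v Cech condition, and which is nondegenerate (injective) if, and only if, $\cB$ has a (faithful) Hilbert space representation. Its fibres are tensor products of at most $n$ fibres of $\cB$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ The algebra $(t^*\cB)^F_x$ is the image of $\cB_S$, where $S=\bigcup_{a\in F}t(a)$ does not depend on $x$. This gives the cocycle. Representations of $\cB$ pull back along $t$. Conversely, let $\psi$ be a Hilbert space representation of $t^*\cB$. For $S\in\Delta$ choose $x$ with $S\subseteq t(x)$, and let $\varphi_S$ be the restriction of $\psi_x$ to $\cB_S$. On $\cB_i$, $i\in S$, it agrees with $\psi_{a_i}$. These algebras generate $\cB_S$, so $\varphi_S$ does not depend on $x$, and $\varphi$ is a Hilbert space representation of $\cB$. Faithfulness is preserved in both directions.

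$(ii)$ Put $\widehat\cB_o:=\bigotimes_{x\in q^{-1}(o)}\cB_{t(x)}$, with inclusion maps obtained by lifting. For each $i$ at most one $x\in q^{-1}(o)$ lies above $a_i$, so at most $n$ factors differ from $\bC$. We have
\[
(q^*\widehat\cB)_x=\bigotimes_{\gamma\in\Pi}\cB_{t(\gamma x)} .
\]
Thus $q^*\widehat\cB$ is the tensor product of the translates of $t^*\cB$, and the tensor product of their cocycles is a globally defined cocycle. A (faithful) Hilbert space representation of $t^*\cB$ gives one of $q^*\widehat\cB$ by minimal tensor products, and the converse holds by restriction to one factor. Apply $(i)$ and Lemma \ref{lift}.
\end{proof}

\begin{lemma}\label{pigeon}
Every hole has a model with commutative fibres and no Hilbert space representation.
\end{lemma}
\begin{proof}
For a cycle take $\cB_S:=\bC^2$ for $S\neq\emptyset$. Let all inclusion maps between these algebras be the identity, except for one, which is the flip. In a Hilbert space representation the image of $(1,-1)$ would equal its own negative.

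For a simplex let $\cB_S$ be the algebra of functions on the set of injections $S\to[n-1]$. Restriction of injections is surjective, because $|S|\leq n-1$, so this is a model. A Hilbert space representation would give projections $E_{ih}$, $i\in[n]$, $h\in[n-1]$, with $\sum_hE_{ih}=1$ and $E_{ih}E_{jh}=0$ for $i\neq j$. Then $n=\sum_h\sum_iE_{ih}\leq n-1$, which is absurd.
\end{proof}

\begin{theorem}\label{B}
Let $K$ be a connected poset.
\begin{itemize}
\item[(i)] If $\wK$ has no holes, a net over $K$ is injective if, and only if, it satisfies the \v Cech condition.
\item[(ii)] If $\wK$ has a hole, the \v Cech condition is satisfied by a degenerate net, and also by a nondegenerate noninjective net. Both can be chosen with commutative finite-dimensional fibres.
\item[(iii)] Every nondegenerate net over $K$ with a globally defined cocycle has a faithful Hilbert space representation if, and only if, $K$ has no holes.
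\end{itemize}
\end{theorem}
\begin{proof}
Part $(i)$ follows from Proposition \ref{chordal} and Lemma \ref{lift}. Lemmas \ref{transfer} and \ref{pigeon} give the degenerate net in $(ii)$.

For any net $\cA$, the net with fibres $\cA_o\oplus\bC$ has a one-dimensional representation, so it is nondegenerate. Its cocycle is defined wherever that of $\cA$ is. A faithful representation of it, compressed by the projections representing $1\oplus0$, yields a faithful representation of $\cA$, and likewise for Hilbert space representations. This gives the second net in $(ii)$.

In $(iii)$, sufficiency is Proposition \ref{chordal}. For necessity apply the last construction to $t^*\cB$, with $\cB$ as in Lemma \ref{pigeon}.
\end{proof}

In particular, the universal cover of a locally acyclic poset has no holes. The three classes of the introduction all occur. The first contains the intervals of $S^1$. The second contains the five-element poset $m<a,o<x,y$. The third contains the poset of proper subsets of $[3]$.

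\begin{example}
Three arcs covering $S^1$, each slightly longer than a third of it, form a simplex. By Example \ref{circle} and Lemmas \ref{transfer}$(i)$ and \ref{pigeon}, there is an \emph{injective} net over $S^1$ with a globally defined cocycle and no Hilbert space representation. This answers a question of \cite[\S6]{RV1} in the negative.
\end{example}

\begin{remark}
The remaining conjecture of \cite[\S5.1]{RV1} is that a net bundle with a globally defined cocycle is trivial. Let $N\subseteq\Pi$ be the normal subgroup generated by the loops $a\leq x\geq b\leq y\geq a$. For a net bundle, the cocycle is globally defined exactly when $\jmath_{ya}\jmath_{xa}^{-1}=\jmath_{yb}\jmath_{xb}^{-1}$ for all such loops, that is, when $N$ has trivial holonomy. So the conjecture holds over $K$ if $N=\Pi$. Otherwise the net bundle associated with the action of $\Pi$ on $\ell^\infty(\Pi/N)$ is a counterexample. This happens for the nonempty proper subsets of $[3]$, where $\Pi=\bZ$ and $N=0$.
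\end{remark}

\subsection{Undecidability}

Fix a finitely presented group $\Gamma$ with unsolvable word problem (Novikov--Boone, see \cite[Ch.~12]{Rot}). By a \emph{system} we mean a finite set $O$ of equations
\[
x_c\,y_c\,z_c=\sigma_c,\qquad \sigma_c=\pm1,\quad c\in O,
\]
where $x_c,y_c,z_c$ are taken from three disjoint sets of unknowns. It is \emph{solvable} if it has a solution in unitaries on a nonzero Hilbert space. Two equations are \emph{$i$-adjacent} if they have the same unknown in position $i$. The system is \emph{linked} if, for all $i\neq j$, any two equations are joined by a sequence of $i$- and $j$-adjacencies.

\begin{lemma}\label{systems}
From a word $w$ in the generators of $\Gamma$ one can compute a linked system which is solvable if, and only if, $w\neq1$ in $\Gamma$.
\end{lemma}
\begin{proof}
Consider the relations of $\Gamma$ as equations in unitaries. Add two unknowns $s,r$ and the equation
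\[
rvr^{-1}v^{-1}=-1,\qquad v:=wsw^{-1}s^{-1}.
\]
If $w=1$ there is no solution. If $w\neq1$, then $v$ has infinite order in $\Gamma*\bZ$, where $s$ generates $\bZ$. In the regular representation $v$ is then a sum of bilateral shifts, hence unitarily equivalent to $-v$. So there is a solution.

Introduce symbols for the initial segments of the words, a symbol $\bar u$ for the inverse of each symbol $u$, and a symbol $e=\bar e$ for the identity. We may then assume that all equations have the form $uu'u''=\pm1$, and that they include all permutations of $u\bar ue=1$. Take three copies $x^u,y^u,z^u$ of each symbol, and replace $uu'u''=\pm1$ by $x^uy^{u'}z^{u''}=\pm1$. A solution of the old equations solves the new ones. Conversely, the substitution
\[
x^u\mapsto x^u(x^e)^{-1},\qquad y^u\mapsto x^ey^uz^e,\qquad z^u\mapsto(z^e)^{-1}z^u
\]
turns a solution of the new equations into one with $x^e=y^e=z^e=1$. Then $x^uy^{\bar u}=x^uz^{\bar u}=y^uz^{\bar u}=1$ for all $u$. Hence $x^u=y^u=z^u=(x^{\bar u})^{-1}$, and the old equations are solved.

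Finally, for each pair $c,d$ of equations add $x_cy_dz=1$, $x_cyz_d=1$ and $xy_cz_d=1$, using a fresh unknown $z$, $y$, $x$ each time. Solvability is unaffected. For any $i\neq j$, the old equations are now joined by $i$- and $j$-adjacencies, and each new equation is $i$- or $j$-adjacent to an old one.
\end{proof}

\begin{proposition}\label{models}
Fix a hole. From a linked system one can compute a model of the hole which has a faithful Hilbert space representation if the system is solvable, and no Hilbert space representation otherwise.
\end{proposition}
\begin{proof}
\emph{The simplex with $n=3$.} Let $\bM_O$ be the matrix algebra with matrix units $e_{cd}$, $c,d\in O$. Let $\cB_i$ be spanned by the $e_{cd}$ with $c,d$ $i$-adjacent, and put $\cB_{\{i,j\}}:=\bM_O$. All maps $\cB_i\to\cB_{\{i,j\}}$ are the inclusions, except that $\cB_1\to\cB_{\{1,3\}}$ sends $e_{cd}$ to $\sigma_c\sigma_de_{cd}$. This is a model, because the system is linked.

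A Hilbert space representation amounts to three representations $\psi_{12},\psi_{23},\psi_{13}$ of $\bM_O$ which are compatible on the $\cB_i$. It is automatically faithful. The three representations agree on the diagonal, so the space can be written as $\bC^O\otimes\cL$ with
\[
\psi_{12}(e_{cd})=e_{cd}\otimes1,\qquad
\psi_{23}(e_{cd})=e_{cd}\otimes Y_cY_d^*,\qquad
\psi_{13}(e_{cd})=e_{cd}\otimes V_cV_d^*,
\]
for unitaries $Y_c,V_c$ on $\cL$. Put $X_c:=\sigma_cV_c^*$ and $Z_c:=Y_c^*V_c$, so that $X_cY_cZ_c=\sigma_c$. Compatibility on $\cB_1$, $\cB_2$, $\cB_3$ says, respectively, that $X_c$ depends only on $x_c$, that $Y_c$ depends only on $y_c$, and that $Z_c$ depends only on $z_c$. So a representation gives a solution. Conversely, a solution gives a representation on setting $V_c:=Y_cZ_c$.

\emph{Cycles.} Put $f(i):=\min(i,3)$ and $\cB'_S:=\cB_{f(S)}$, with $\cB$ as above. This is a model of the cycle of length $n$. The inclusion maps identify the algebras at $3,4,\dots,n$, so $\cB'$ and $\cB$ have the same Hilbert space representations.

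\emph{Larger simplices.} Given a model $\cB$ of the simplex with $n$ elements, define a model for $n+1$ elements by
\[
\cB'_S:=\bC\oplus\bigoplus_{i\in S}\cB_i\quad(S\subseteq[n]),\qquad
\cB'_{S\cup\{n+1\}}:=\cB_S\otimes\bM_{n+1}\quad(S\subsetneq[n]).
\]
The inclusion maps between algebras of the second type are those of $\cB$ tensored with the identity. Between algebras of the first type, $(\lambda,(B_i))$ is extended by $\lambda1$ in each new summand. From the first type to the second they are
\begin{equation}\label{corner}
(\lambda,(B_i)_{i\in S})\longmapsto\sum_{i\in S}B_i\otimes e_{ii}+\lambda\sum_{i\notin S}1\otimes e_{ii},
\end{equation}
where the matrix units are indexed by $0,\dots,n$. These maps are faithful and satisfy the net relations. The algebras $\cB'_i=\bC\oplus\cB_i$ and $\cB'_{n+1}=\bM_{n+1}$ generate the fibres as required.

A Hilbert space representation of $\cB'$, restricted to the algebras $\cB_S\otimes1$, gives one of $\cB$. Conversely, let $\psi$ be a faithful one of $\cB$, with values in $\cD$. Use $\psi_S\otimes\mathrm{id}$ on the algebras of the second type, and (\ref{corner}) with $\psi_i(B_i)$ in place of $B_i$ on those of the first. This represents $\cB'$ faithfully in $\cD\otimes\bM_{n+1}$. The assertion follows by induction on $n$.
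\end{proof}

In the next statement a net is given by listing its fibres as sums of matrix algebras, and its inclusion maps as matrices of algebraic numbers with respect to the matrix units.

\begin{theorem}\label{C}
Fix a finite connected poset $K$. Injectivity of nets of finite-dimensional $\rC^*$-algebras over $K$ is decidable if, and only if, $\wK$ has no holes. If $\wK$ has a hole, both injectivity and nondegeneracy are undecidable, even among nets satisfying the \v Cech condition.
\end{theorem}
\begin{proof}
Suppose there are no holes. By Theorem \ref{B} we have to test the \v Cech condition. Up to the action of $\Pi$ there are only finitely many triples $(F;x,y)$ in $\wK$ with $x,y$ upper bounds of $F$. Write $\cB:=q^*\cA$. The isomorphism $\zeta^F_{yx}$ exists exactly when the subalgebra of $\cB_x\oplus\cB_y$ generated by the pairs $(\jmath_{xa}(B),\jmath_{ya}(B))$, $a\in F$, $B\in\cB_a$, has the same dimension as each of its two projections. This is decided by linear algebra.

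Suppose there is a hole. Lemma \ref{systems}, Proposition \ref{models} and Lemma \ref{transfer}$(ii)$ produce from $w$ a net over $K$ satisfying the \v Cech condition, which is injective if $w\neq1$ and degenerate if $w=1$. The construction is effective, since it uses only a fixed finite part of $\wK$.
\end{proof}

\section{Nets over manifolds and spacetimes}

We apply the classification to the posets of quantum field theory. We show that they have holes unless they are directed, and then construct degenerate nets which are causal and covariant.

\subsection{Balls and diamonds}

A \emph{ball} in a smooth $d$-manifold is the image of the open unit ball under a smooth embedding of $\bR^d$. A \emph{diamond} in a globally hyperbolic spacetime is a relatively compact set of the form $D(B)$, where $B$ is a ball in a smooth spacelike Cauchy surface and $D$ denotes the domain of dependence \cite{BR}. In this section $M$ is connected, and $K$ is one of the following posets, ordered by inclusion:
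\begin{itemize}
\item[(a)] the balls of a manifold $M$ of dimension $\geq2$;
\item[(b)] the diamonds of a globally hyperbolic spacetime $M$ of dimension $\geq3$.
\end{itemize}
In both cases $K$ is a base of connected, simply connected, relatively compact open sets \cite{BR}. A poset given by such a base has the same fundamental group as the space \cite{Ruz}. It follows that $\wK$ is the poset of the sheets, in the universal cover of $M$, over the members of $K$.

Put $\Sigma:=M$ in case (a). In case (b) let $\Sigma$ be a smooth spacelike Cauchy surface, so that $M\cong\bR\times\Sigma$.

\begin{lemma}\label{geometry}
The following assertions hold.
\begin{itemize}
\item[(i)] Given $o\in K$, a compact set $Z\subseteq o$ and an open set $W\supseteq\bar o$, there are $o',o''\in K$ with $Z\subseteq o'$, $\overline{o'}\subseteq o$ and $\bar o\subseteq o''\subseteq W$.
\item[(ii)] Any path in $\Sigma$ with distinct endpoints is homotopic, with fixed endpoints, to a path contained in a member of $K$.
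\item[(iii)] If each compact subset of $\Sigma$ lies in a member of $K$, then $K$ is upward directed.
\end{itemize}
\end{lemma}
\begin{proof}
In case (a), $(i)$ follows by varying the radius, and $(iii)$ is clear. For $(ii)$, let the path go from $x$ to $y$. Since $\dim\Sigma\geq2$, it is homotopic to a short coordinate segment from $x$ to a point $y'$, followed by a smooth path avoiding $x$. Drag $y'$ along the latter path by an isotopy of $\Sigma$ fixing $x$. The segment becomes an arc $Z$ in the given homotopy class. Transporting thin ellipsoids around the segment, we obtain balls $B_k\supseteq Z$ whose closures decrease to $Z$. This proves $(ii)$ in case (a).

In case (b) we use standard causal theory \cite[Ch.~14]{ONe}, \cite[Ch.~8]{Wal}. Let $\Sigma'$ be any smooth spacelike Cauchy surface, and write $J=J^+\cup J^-$ and $I=I^+\cup I^-$. For compact $Z$ the set $J(Z)\cap\Sigma'$ is compact. For $p\notin\Sigma'$ the set $J(p)\cap\Sigma'$ is the closure of the nonempty relatively open set $I(p)\cap\Sigma'$. For $S\subseteq\Sigma'$ we have
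\[
D(S)=\{p:J(p)\cap\Sigma'\subseteq S\},
\]
and this set is open, closed or connected when $S$ is so in $\Sigma'$.

We note two consequences. First, $D(\bar B)=\overline{D(B)}$ for a ball $B$. Indeed, if $p\in D(\bar B)$ lies in the future of $\Sigma'$, the open set $I^-(p)\cap\Sigma'$ lies in the interior $B$ of $\bar B$. So $I^-(p)\cap I^+(\Sigma')\subseteq D(B)$, and this set accumulates at $p$. The past is treated in the same way.

Secondly, let compact connected sets $Z_k\subseteq\Sigma'$ decrease to $Z$, and let $W$ be a relatively compact open set containing $D(Z)$. Then $D(Z_k)\subseteq W$ for large $k$. Indeed, the compact sets $D(Z_k)\cap\partial W$ decrease to the empty set, and $D(Z_k)$ is connected and meets $W$.

To prove $(i)$ write $o=D(B_1)$, where $B_r$ denotes the concentric ball of radius $r$. The diamonds $D(B_r)$, $r<1$, exhaust $o$ and have closure in $o$. For $r>1$ close to $1$, the two remarks show that $D(B_r)$ is a diamond lying between $\bar o$ and $W$.

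For $(ii)$ take $Z$ and $B_k$ as in case (a). As $Z$ has empty interior in $\Sigma$, we have $D(Z)=Z$. Hence $D(B_k)$ is relatively compact for large $k$, and it is a diamond containing $Z$.

For $(iii)$ let $Z\subseteq M$ be compact, and let $D(B)$ be a diamond containing $J(Z)\cap\Sigma$. Every inextendible causal curve through a point of $Z$ meets $J(Z)\cap\Sigma$, hence $D(B)$, hence $B$. So $Z\subseteq D(B)$. Apply this to the union of the closures of two diamonds.
\end{proof}

\begin{proposition}\label{hole}
If $K$ is not upward directed, then $\wK$ has a hole.
\end{proposition}
\begin{proof}
Suppose first that there is a deck transformation $\gamma\neq1$. The preimage of $\Sigma$ in the universal cover of $M$ is connected. Choose in it points $x,y$ with different projections. By Lemma \ref{geometry}$(ii)$, each cyclically consecutive pair among $x,y,\gamma x,\gamma y$ lies in a member of $\wK$. Choose neighbourhoods $a_1,\dots,a_4\in\wK$ of the four points, so small that consecutive pairs are still bounded. No sheet contains both $x$ and $\gamma x$, or both $y$ and $\gamma y$. So the $a_i$ form a cycle.

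Now suppose that $\wK=K$ and that there are no holes. Let $Z\subseteq\Sigma$ be compact. By Lemma \ref{geometry}$(ii)$ the open sets $o\times o$, $o\in K$, cover $Z\times Z$. Using a Lebesgue number of this cover, we can cover $Z$ by finitely many members of $K$ which are pairwise bounded. Since there are no simplices, they have a common upper bound. By Lemma \ref{geometry}$(iii)$, $K$ is upward directed.
\end{proof}

\subsection{Causal and covariant degenerate nets}

Let $G$ be a locally compact group acting continuously on $M$ and preserving $K$, for instance the isometry group. A net is \emph{$G$-covariant} if there are isomorphisms $\alpha^h_o:\cA_o\to\cA_{ho}$ compatible with the inclusion maps and with the group law. The action is \emph{continuous} if, whenever $\bar o\subseteq o'$,
\[
\|\jmath_{o',ho}\,\alpha^h_o(A)-\jmath_{o'o}(A)\|\to0\quad\text{as }h\to e,\qquad A\in\cA_o
\]
(cf.\ \cite{RV2}). The net is \emph{causal} if the algebras of causally disjoint regions commute in the algebra of any region containing both. We shall obtain commutativity for all pairs of disjoint regions.

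The idea is to average the signs (\ref{signs}) over $G$, and to pass to even Clifford algebras.

\begin{proposition}\label{clifford}
If $K$ is not locally acyclic, there is a degenerate causal $G$-covariant net over $K$ with continuous action.
\end{proposition}
\begin{proof}
Choose an up-set $U\subseteq\up a$, signs $\e$ and a loop as in (\ref{signs}). For $o\in K$ and $b\in U$ define open subsets of $G$ by
\[
\Omega_{o,b}:=\{g: g\bar b\subseteq o\},\qquad\Omega_o:=\bigcup_{b\in U}\Omega_{o,b}.
\]
On $\Omega_{o,b}\cap\Omega_{o,b'}$ consider the function
\[
\kappa_{bb'}(g):=\e(g^{-1}o,b)\,\e(g^{-1}o,b').
\]
By (\ref{signs}), it equals $\e(c,b)\e(c,b')$ for any $c\in K$ with $b\cup b'\subseteq c\subseteq g^{-1}o$. So it does not change when $o$ is enlarged. It is also locally constant, since by Lemma \ref{geometry}$(i)$ we may choose $c$ with $g\bar c\subseteq o$.

Write $[b,f]$ for the function $f\in C_c(\Omega_{o,b};\bR)$, regarded as an element of the $b$-th summand of $\bigoplus_{b\in U}C_c(\Omega_{o,b};\bR)$. Using a left Haar measure, define
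\[
\langle[b,f],[b',f']\rangle:=\int\kappa_{bb'}(g)f(g)f'(g)\,dg .
\]
The form is positive semidefinite, because the square norm of $\sum_b[b,f_b]$ is the integral of $(\sum_b\e(g^{-1}o,b)f_b(g))^2$. Let $\cL_o$ be the Hausdorff completion, and put
\[
\cH_o:=\cL_o\oplus L^2(\Omega_o;\bR).
\]
For $o\leq o'$, extension by zero is an isometry $\cH_o\to\cH_{o'}$. Left translation $\lambda_h$ maps $\Omega_{o,b}$ onto $\Omega_{ho,b}$. The maps $[b,f]\mapsto[b,\lambda_hf]$ and $f\mapsto\lambda_hf$ therefore give orthogonal isomorphisms $\cH_o\to\cH_{ho}$, compatible with the inclusions and the group law. They are strongly continuous inside $\cH_{o'}$ when $\bar o\subseteq o'$, because there
\[
\|[b,\lambda_hf]-[b,f]\|=\|\lambda_hf-f\|_2 .
\]

The complex Clifford $\rC^*$-algebra of $\cH_o$ is generated by selfadjoint elements $\Phi(\xi)$, real linear in $\xi$, with $\Phi(\xi)^2=\|\xi\|^21$. Let $\cA_o$ be its even part, which is $\bC$ if $\cH_o=0$. Isometries induce faithful morphisms of these algebras, and $\|\Phi(\xi)\|=\|\xi\|$. So $\cA$ is a $G$-covariant net with continuous action.

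If $g\in\Omega_o$, then $ga\subseteq o$. Disjoint regions thus have disjoint sets $\Omega_o$, and their Hilbert spaces are orthogonal in that of any larger region. Their even Clifford algebras commute, which proves causality.

It remains to show that there is no representation. By Lemma \ref{geometry}$(i)$ choose $c_i'\in K$ containing $\bar c_i$, and then $b_i'\in K$ with $\bar b_i\subseteq b_i'\subseteq c'_{i-1}\cap c'_i$, the indices being taken modulo $n$. Choose a real $f\in C_c(G)$ with $\|f\|_2=1$, supported so near $e$ that $g\bar b_i\subseteq b'_i$ and $g\bar c_i\subseteq c'_i$ for all $i$ and all $g$ in its support. Then
\[
X_i:=\Phi([b_i,f]\oplus0)\,\Phi(0\oplus f)\in\cA_{b'_i}
\]
is unitary. In $\cL_{c'_i}$ the unit vectors $[b_i,f]$ and $[b_{i+1},f]$ have scalar product $\e(c_i,b_i)\e(c_i,b_{i+1})$, so they differ by this sign. The same then holds for the images of $X_i$ and $X_{i+1}$ in $\cA_{c'_i}$. All the $b_i'$ and $c_i'$ lie in $\up a$, where a representation would be equivalent to a Hilbert space representation $\psi$. By (\ref{signs}) we would have $\psi_{b'_1}(X_1)=-\psi_{b'_1}(X_1)$, a contradiction.
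\end{proof}

\begin{theorem}\label{D}
Let $K$ be as in (a) or (b). If $K$ is upward directed, every net over $K$ has a faithful Hilbert space representation. Otherwise $K$ carries
\begin{itemize}
\item[(i)] a degenerate net of commutative finite-dimensional algebras satisfying the \v Cech condition;
\item[(ii)] for each $G$ as above, a degenerate causal $G$-covariant net with continuous action.
\end{itemize}
\end{theorem}
\begin{proof}
In the directed case use the inductive limit. Otherwise Proposition \ref{hole} and Theorem \ref{B} give $(i)$. By Theorem \ref{A}, $K$ is then not locally acyclic, and Proposition \ref{clifford} gives $(ii)$.
\end{proof}

The second alternative occurs for every spacetime in (b) which has compact Cauchy surfaces or is not simply connected, since its diamonds are not directed \cite{BR}. Examples are de Sitter space and the Einstein static universe. For manifolds the outcome is as follows.

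\begin{corollary}
Let $M$ be a connected smooth manifold of dimension $d\geq1$. Every net over the balls of $M$ is injective if, and only if, $M$ is diffeomorphic to $\bR^d$ or to $S^1$.
\end{corollary}
\begin{proof}
The balls of $\bR^d$ are directed, and $S^1$ is Example \ref{circle}. This also settles $d=1$. If $d\geq2$ and all nets are injective, the balls are directed by Theorem \ref{D}. Every compact set then lies in an open set diffeomorphic to $\bR^d$. By the Brown--Stallings theorem \cite[Lemma 3]{Mil}, a manifold with this property is diffeomorphic to $\bR^d$.
\end{proof}

\section{Comments and outlook}

We close by indicating what the results do not cover.\smallskip

\noindent 1. Theorem \ref{D} shows that, over nondirected diamonds in dimension at least three, the existence of a representation does not follow from isotony, causality and covariance. We have not imposed additivity, and we make no claim about additive nets.\smallskip

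\noindent 2. Theorems \ref{A} and \ref{B} apply to the diamonds of two-dimensional spacetimes. We have not translated their conditions into causal geometry in that dimension, where the proof of Lemma \ref{geometry}$(ii)$ does not apply.\smallskip

\noindent 3. The nets in Theorem \ref{C} have matrix algebras among their fibres. We do not know for which fixed finite posets injectivity remains undecidable when all fibres are required to be commutative.

\end{document}
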